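\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Jp}{J_{\parallel}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cy}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[One-scalar regularity criteria for Hall-MHD]{One-scalar regularity criteria for the 3D Hall-magneto-hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that a single scalar controls the regularity of the magnetic field $b$ in the 3D incompressible resistive viscous Hall-MHD system. A weak solution with velocity in a Prodi-Serrin class is smooth as soon as the field strength $|b|$ is uniformly continuous in space. No assumption is made on the direction of $b$ or on its derivatives. The solution is also smooth if the component of the current along $b$ satisfies the Prodi-Serrin condition up to a logarithm. We further obtain a one-sided criterion of Beale-Kato-Majda type and a criterion on the direction of $b$ alone. The proofs rest on an exact equation for $|b|$ and on a Liouville theorem for the electron MHD.

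\bigskip

CLASSIFICATION CODE: 76D03, 76W05, 35Q35, 35B53.
\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Hall-magneto-hydrodynamics (Hall-MHD) system
\begin{equation}\label{HMHD}
\begin{split}
u_t+u\cdot\nabla u-b\cdot\nabla b+\nabla \pi&=\nu\Delta u,\\
b_t+u\cdot\nabla b-b\cdot\nabla u+\nabla\times(J\times b)&=\mu\Delta b,\\
\nabla\cdot u=\nabla\cdot b&=0,
\end{split}
\end{equation}
on $\R^3$, with viscosity $\nu>0$ and resistivity $\mu>0$. The unknowns are the velocity $u$, the pressure $\pi$ and the magnetic field $b$, and $J=\nabla\times b$ is the current. If the motion of the fluid is neglected, what remains is the electron MHD
\begin{equation}\label{EMHD}
b_t+\nabla\times(J\times b)=\mu\Delta b,\qquad \nabla\cdot b=0.
\end{equation}
The Hall term $\nabla\times(J\times b)$ is of second order, so both systems are quasilinear. Equation \eqref{EMHD} is invariant under $b\mapsto b(\lambda x,\lambda^2t)$. Thus $L^\infty$ is a critical space for $b$, and the energy is supercritical by $3/2$ derivatives.

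Global weak solutions of \eqref{HMHD} were constructed by Acheritogaray, Degond, Frouvelle and Liu \cite{ADFL} on the torus, and by Chae, Degond and Liu \cite{CDL} on $\R^3$. Local smooth solutions are also obtained in \cite{CDL}. It is not known whether they can blow up. We say that a function $g$ is \emph{of Serrin class} if
\begin{equation}\label{serrin}
g\in L^\gamma(0,T;L^\beta(\R^3))\qquad\mbox{for some}\qquad \frac2\gamma+\frac3\beta=1,\quad 3<\beta\leq\infty.
\end{equation}
Chae and Lee \cite{CL} proved that there is no blow-up at time $T$ when $u$ and $\nabla b$ are of Serrin class. Dai \cite{D} weakened this to a condition on the modes of $u$ and $b$ below two time dependent dissipation wavenumbers, using the method of Cheskidov and Shvydkoy \cite{CS2}. Danchin and Tan \cite{DT} gave continuation criteria for solutions with critical regularity. Dai and Oh \cite{DO} proved the Beale-Kato-Majda type criterion
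\begin{equation}\label{DO}
\int_0^T\left(\|\nabla\times u\|_{L^\infty}+\|\nabla(u-J)\|_{L^\infty}\right)dt<\infty
\end{equation}
by means of a maximum principle for $|b|^2$. When $\nu=\mu$, the equation for $b+\nabla\times u$ allows one to trade conditions on $b$ for conditions on $u$, see \cite{HAHZ}.

The magnetic hypotheses in these results concern the whole vector $b$. Rahman and Yamazaki found cancellations in the Hall term which give one-component criteria for solutions independent of $x_3$ \cite{RY1}. In three dimensions they obtained a criterion on two components of $u$ and the second derivatives of two components of $b$ \cite{RY2}. We are not aware of a three dimensional criterion in which the magnetic field is controlled through one scalar.

In this paper we prove such criteria. The first scalar is the field strength.

\begin{Theorem}\label{thm-strength}
Let $(u,b)$ be a weak solution to \eqref{HMHD} on $[0,T]$ with $u$ of Serrin class. Assume that $|b(\cdot,t)|$ is uniformly continuous on $\R^3$, with a modulus of continuity independent of $t\in(0,T)$. Then $(u,b)$ is regular on $(0,T]$.
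\end{Theorem}

So a singularity of the magnetic field cannot be hidden in its direction. This is not a general property of parabolic systems with this scaling. The harmonic map heat flow into a sphere has constant modulus and does blow up \cite{CG}.

The second scalar is the field-aligned current. Where $b\neq0$ we write
\[
n=\frac b{|b|},\qquad \Jp=(J\cdot n)\,n.
\]
By Ohm's law $E=\mu J+(J-u)\times b$, the scalar $\mu J\cdot n$ is the parallel electric field, the quantity that measures magnetic reconnection \cite{SHB}. It only has to be controlled in the magnetized region
\[
\Omega(t)=\{x\in\R^3:\ |b(x,t)|>c_0\mu\},
\]
where $c_0\in(0,1]$ is an absolute constant fixed in Lemma \ref{le-excess}.

\begin{Theorem}\label{thm-parallel}
Let $(u,b)$ be a weak solution to \eqref{HMHD} on $[0,T]$ with $u$ of Serrin class. Assume one of the following.
\begin{itemize}
\item[(a)] For some $\beta,\gamma$ as in \eqref{serrin} and some $\kappa>\gamma-1$,
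\begin{equation}\label{log}
\int_0^T\|\Jp\|_{L^\beta(\Omega(t))}^\gamma\,\log^\kappa\left(e+\|\Jp\|_{L^\beta(\Omega(t))}\right)dt<\infty.
\end{equation}
\item[(b)] The solution is regular on $(0,T)$, and
\begin{equation}\label{bkm}
\int_0^T\sup_{\Omega(t)}\,\left(-\nabla\cdot\Jp\right)_+dt<\infty.
\end{equation}
\end{itemize}
Then $(u,b)$ is regular on $(0,T]$.
\end{Theorem}

Nothing is assumed here on the perpendicular current, although it is the only part of $J$ that enters the Hall term. We also obtain an analogue of the criterion of Constantin and Fefferman \cite{CF} on the direction of vorticity.

\begin{Theorem}\label{thm-direction}
Let $(u,b)$ be a weak solution to \eqref{HMHD} on $[0,T]$ with $u$ of Serrin class. Assume that $\one_{\Omega(t)}\nabla n\in L^\gamma(0,T;L^\beta)$ with $\frac2\gamma+\frac3\beta\leq\frac14$. Then $(u,b)$ is regular on $(0,T]$.
\end{Theorem}

For a bounded field, it is enough that the high modes of one scalar be small on average in the largest critical Besov space. Let $\lambda_q=2^q$, let $\Delta_q$ be the Littlewood-Paley projection, and put
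\[
\tau_q=\frac1{\mu\lambda_q^2},\qquad \langle g\rangle_q=\sup_{\tau_q\leq t\leq T}\frac1{\tau_q}\int_{t-\tau_q}^t\|\Delta_qg(t')\|_{L^\infty}\,dt'.
\]

\begin{Theorem}\label{thm-modes}
For every $M>0$ there is $\eps(M)>0$ with the following property. Let $(u,b)$ be a weak solution to \eqref{HMHD} on $[0,T]$ with $u$ of Serrin class and $|b|\leq M\mu$. If
\begin{equation}\label{modes}
\limsup_{q\to\infty}\,\langle|b|\rangle_q\leq\eps(M)\mu\qquad\mbox{or}\qquad\limsup_{q\to\infty}\,\lambda_q^{-1}\langle J\cdot b\rangle_q\leq\eps(M)\mu^2,
\end{equation}
then $(u,b)$ is regular on $(0,T]$.
\end{Theorem}

\begin{Remark}
All four theorems hold for \eqref{EMHD} with the hypothesis on $u$ deleted; one sets $u=0$ in the proofs. For \eqref{HMHD}, deleting it would settle the regularity problem for the Navier-Stokes equation, which is the case $b=0$. The theorems are conditional and do not decide whether singularities exist. They are compared with earlier criteria in Subsection \ref{sec:comp}.
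\end{Remark}

The criteria recalled above come from energy estimates in which the Hall term is bounded by the controlling norm. Our hypotheses give no such bound. We rescale around a possible singularity instead, as was done for the Navier-Stokes equation in \cite{KNSS,GM}, and prove a Liouville theorem for the limit. Two facts about the Hall term are used. First, if $|b|$ is constant, the local energy balance becomes a Riccati inequality for $J\cdot b$ along magnetic field lines, and this forces $J\cdot b=0$. Second, the Hall term acts on $|b|$ as a divergence free drift, except for terms that contain $\Jp$.

Section \ref{sec:pre} contains the notation, the equation for $|b|$ and some auxiliary estimates. In Section \ref{sec:reg} we prove the Liouville theorem and then the four criteria.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $A\lesssim B$ if $A\leq CB$, and $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. Parabolic cylinders are denoted by $\Cy_R=\{|x|<R\}\times(-R^2,0)$. Replacing $(u,b)$ by $\mu^{-1}(u,b)(x,t/\mu)$ and $\nu$ by $\nu/\mu$, we assume from now on that $\mu=1$.

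Let $\rho=|b|$. On $\{\rho>0\}$ the matrix $\nabla n$ is defined a.e. by $\partial_jb=n\,\partial_j\rho+\rho\,\partial_jn$. On $\{\rho=0\}$, where $\nabla b=0$ a.e., we set $n$ and $\nabla n$ equal to zero. Since $\nabla\cdot b=0$,
\begin{equation}\label{polar}
|\nabla b|^2=|\nabla\rho|^2+\rho^2|\nabla n|^2,\qquad n\cdot\nabla\rho=-\rho\,\nabla\cdot n,\qquad J\cdot n=\rho\,n\cdot(\nabla\times n).
\end{equation}

\subsection{Littlewood-Paley decomposition}
We follow the conventions of \cite{D}; see \cite{BCD} for the general theory. Fix a smooth radial function $0\leq\chi\leq1$ which equals $1$ for $|\xi|\leq\frac34$ and $0$ for $|\xi|\geq1$. Let $\varphi(\xi)=\chi(\xi/2)-\chi(\xi)$. For $q\in\mathbb Z$, $\dot\Delta_q$ is the multiplier with symbol $\varphi(\xi/\lambda_q)$. We put $\Delta_q=\dot\Delta_q$ for $q\geq0$, $\Delta_{-1}=\chi(D)$ and $\Delta_q=0$ for $q<-1$. We abbreviate $f_q=\Delta_qf$ and $f_{\leq q}=\sum_{p\leq q}f_p$.

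To work with weak solutions we use truncated Sobolev norms. For $s>0$ and $N\in\mathbb N$ let
\[
w_q=\min\{\lambda_q,\lambda_N\}^s,\qquad \|f\|_w^2=\sum_{q\geq-1}w_q^2\|f_q\|_2^2.
\]

\begin{Lemma}\label{le-product}
There is $C_s$, independent of $N$, such that
\[
\|fg\|_w\leq C_s\left(\|f\|_\infty\|g\|_w+\|g\|_\infty\|f\|_w\right).
\]
\end{Lemma}

\begin{proof}
Let $S_q(f)=\sum_{p\geq q}\|f_p\|_2^2$. Since $\Delta_p(f_{\leq q-4}\,g_{\leq q-4})=0$ for $p\geq q$,
\[
S_q(fg)\lesssim\|fg-f_{\leq q-4}\,g_{\leq q-4}\|_2^2\lesssim\|f\|_\infty^2S_{q-3}(g)+\|g\|_\infty^2S_{q-3}(f).
\]
Multiply by $w_q^2-w_{q-1}^2\geq0$, with the convention $w_{-2}=0$, and sum over $q\geq-1$. The claim follows because $w_{q+3}\leq8^sw_q$.
\end{proof}

\subsection{Definition of solutions}

\begin{Definition}
A \emph{weak solution} of \eqref{HMHD} on $[0,T]$ consists of divergence free fields $u,b\in C_w([0,T];L^2)\cap L^2(0,T;H^1)$ which satisfy the equations in the sense of distributions. It is \emph{regular} on an interval $\mathcal I$ if $u,b\in C(\mathcal I;H^s)$ for every $s$.
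\end{Definition}

No energy inequality is required. A solution which is regular on $(0,T]$ extends smoothly beyond $T$, by \cite{CDL}.

\begin{Definition}
An \emph{ancient solution} is a bounded distributional solution $B$ of \eqref{EMHD} on $\R^3\times(-\infty,0)$ with $\nabla B\in L^2(\Cy_R)$ for every $R$.
\end{Definition}

We always take the representative of $B$ which is weakly continuous in $t\in(-\infty,0]$.

For $\beta,\gamma$ as in \eqref{serrin} and $\eta>0$, the H\"older, Sobolev and Young inequalities give
\begin{equation}\label{form}
\int g^2H^2\,dx\leq\eta\|\nabla H\|_2^2+C_{\eta,\beta}\|g\|_\beta^\gamma\|H\|_2^2.
\end{equation}
The next lemma is the classical Prodi-Serrin theorem with a force.

\begin{Lemma}\label{le-velocity}
Let $(u,b)$ be a weak solution with $u$ of Serrin class, and let $b\cdot\nabla b\in L^2(\delta,T;L^2)$ for all $\delta>0$. Then $u\in L^4(\delta,T;L^\infty)$ for all $\delta>0$.
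\end{Lemma}

\begin{proof}
Pick $t_1\in(0,\delta)$ with $u(t_1)\in H^1$. Consider the linear problem
\[
z_t+u\cdot\nabla z+\nabla\pi=\nu\Delta z+b\cdot\nabla b,\qquad\nabla\cdot z=0,\qquad z(t_1)=u(t_1).
\]
The Galerkin method and \eqref{form} with $H=|\nabla z|$ give a solution in $L^\infty H^1\cap L^2H^2$, and this space embeds in $L^4L^\infty$. By \eqref{form} again, $u\otimes(z-u)\in L^2L^2$. Hence the equation for $z-u$ can be tested with $z-u$, and Gr\"onwall's inequality gives $z=u$.
\end{proof}

\subsection{Commutator and the equation for the field strength}
In terms of the electron velocity $v=u-J$, the second equation of \eqref{HMHD} reads
\begin{equation}\label{induction}
b_t+v\cdot\nabla b-\partial_j(b_jv)=\Delta b.
\end{equation}
Let $f^\epsilon$ denote the mollification of $f$ in space at scale $\epsilon$. We use the commutator lemma of DiPerna and Lions.

\begin{Lemma}\label{le-DL}(See \cite[Lemma II.1]{DL}.)
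Let $a$ be a divergence free field with $a,\nabla a\in L^2_{loc}$, and let $f\in L^2_{loc}$. Then $(\nabla\cdot(af))^\epsilon-a\cdot\nabla f^\epsilon\to0$ in $L^1_{loc}$. This holds both in space and in space-time.
\end{Lemma}

\begin{Lemma}\label{le-strength}
Let $u,b$ be divergence free and satisfy \eqref{induction}, with $u,b,\nabla b$ locally square integrable in space-time. Let $\Phi(z)=F(|z|)$ be of class $C^2(\R^3)$. Assume that $b$ is bounded, or that $|\nabla\Phi(z)|+(1+|z|)|\nabla^2\Phi(z)|$ is bounded. Then $F=F(\rho)$ satisfies
\begin{equation}\label{F}
F_t-\Delta F+D_F-2J\cdot\nabla F+\nabla\cdot(\rho F'\Jp)=(\rho F''-F')\,\Jp\cdot\nabla\rho+U_F
\end{equation}
in the sense of distributions, where
\begin{equation}\notag
\begin{split}
D_F&=\Phi_{ik}(b)\,\partial_jb_i\,\partial_jb_k=F''|\nabla\rho|^2+\rho F'|\nabla n|^2,\\
U_F&=\nabla\cdot\left(F'(u\cdot n)\,b-Fu\right)-\Phi_{ik}(b)\,u_i\,b\cdot\nabla b_k.
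\end{split}
\end{equation}
In particular, if $b$ is bounded then
\begin{equation}\label{energy}
(\partial_t-\Delta-2J\cdot\nabla)\frac{\rho^2}2+|\nabla b|^2+\nabla\cdot((J\cdot b)\,b)=U_{\rho^2/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Mollifying \eqref{induction} gives
\[
b^\epsilon_t+(v\cdot\nabla b)^\epsilon-b^\epsilon\cdot\nabla v^\epsilon-\Delta b^\epsilon=\left[(\partial_j(b_jv))^\epsilon-b\cdot\nabla v^\epsilon\right]+(b-b^\epsilon)\cdot\nabla v^\epsilon.
\]
The bracket tends to $0$ in $L^1_{loc}$ by Lemma \ref{le-DL}. So does the last term, because $(b-b^\epsilon)/\epsilon$ is bounded and $\epsilon\nabla v^\epsilon\to0$ in $L^2_{loc}$. Multiply by $\nabla\Phi(b^\epsilon)$ and write
\[
\Phi_i(b^\epsilon)\,b^\epsilon\cdot\nabla v_i^\epsilon=\nabla\cdot\left(\Phi_i(b^\epsilon)v^\epsilon_i\,b^\epsilon\right)-\Phi_{ik}(b^\epsilon)\,v_i^\epsilon\,b^\epsilon\cdot\nabla b_k^\epsilon.
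\]
The factors $\Phi_i(b^\epsilon)$, $\Phi_{ik}(b^\epsilon)$ and $\Phi_{ik}(b^\epsilon)b^\epsilon$ are uniformly bounded and converge a.e., while $b^\epsilon$, $\nabla b^\epsilon$ and $v^\epsilon$ converge in $L^2_{loc}$. In the limit,
\[
F_t-\Delta F+D_F+v\cdot\nabla F=\nabla\cdot\left(F'(v\cdot n)\,b\right)-\Phi_{ik}(b)\,v_i\,b\cdot\nabla b_k.
\]
Now $\Phi_{ik}=\frac{F'}\rho\delta_{ik}+(F''-\frac{F'}\rho)n_in_k$. The identity $b\cdot\nabla b=J\times b+\rho\nabla\rho$ shows that $J\cdot(b\cdot\nabla b)=\rho\,J\cdot\nabla\rho$. Therefore
\[
\Phi_{ik}(b)\,J_i\,b\cdot\nabla b_k=J\cdot\nabla F+(\rho F''-F')\,\Jp\cdot\nabla\rho.
\]
Inserting $v=u-J$ gives \eqref{F}. The choice $F=\rho^2/2$ gives \eqref{energy}.
\end{proof}

\subsection{Auxiliary estimates}
Let $b$ solve \eqref{induction} in $\Cy_{2R}$, with $|b|\leq M$ and $u,\nabla b\in L^2$. Then $b_t\in L^2H^{-1}$, and we may test the equation with $\phi^2(b-c)$, where $\phi$ is a cutoff and $c\in\R^3$. Since $(J\times b)\cdot J=0$, the Hall term contributes only $2\int\phi\,(J\times b)\cdot(\nabla\phi\times(b-c))$. This gives the Caccioppoli inequality
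\begin{equation}\label{cacc}
\int_{\Cy_R}|\nabla b|^2\leq C_M\int_{\Cy_{2R}}\left(R^{-2}|b-c|^2+|u|^2\right).
\end{equation}

\begin{Lemma}\label{le-compact}
Let $B^k$ be weakly continuous solutions of \eqref{induction} on $\R^3\times(-k,0]$ with velocities $U^k$. Assume that $|B^k|\leq M$, that $\nabla B^k$ is square integrable on bounded sets, and that $\int_{-k}^0\|U^k\|_\infty^2dt\to0$. Then a subsequence converges to an ancient solution $B$ in the following sense:
\begin{itemize}
\item[(1)] $B^k\to B$ a.e. and in $L^2(\Cy_R)$ for all $R$;
\item[(2)] $B^k(0)\to B(0)$ weakly-$*$ in $L^\infty$;
\item[(3)] $\nabla B^k\to\nabla B$ in $L^2_{loc}(\R^3\times(-\infty,0))$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{cacc}, $\nabla B^k$ is bounded in $L^2(\Cy_R)$, and so $B^k_t$ is bounded in $L^2H^{-1}(\Cy_R)$. The Aubin-Lions lemma gives (1) and the Arzel\`a-Ascoli theorem gives (2). The gradients converge weakly, so $B$ is an ancient solution.

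Test \eqref{energy} for $B^k$ with $\phi\in C_c^\infty$. The terms with $U^k$ tend to zero. Apart from $\int\phi|\nabla B^k|^2$, the other terms are at most linear in $\nabla B^k$, so they converge to the corresponding terms for $B$. Since $B$ also satisfies \eqref{energy}, we get $\int\phi|\nabla B^k|^2\to\int\phi|\nabla B|^2$. This proves (3).
\end{proof}

If $B$ is an ancient solution, Lemma \ref{le-compact} applies to $B(R_kx,R_k^2t)$ with $R_k\to\infty$. Any limit is called a \emph{blow-down} of $B$. The next lemma uses the excess decay argument of partial regularity theory, which was applied to the Hall-MHD by Chae and Wolf \cite{CW1,CW2}.

\begin{Lemma}\label{le-excess}
There is an absolute constant $c_0\in(0,1]$ such that an ancient solution $B$ is constant if $|B|\leq c_0$. It is also constant if it has a constant blow-down.
\end{Lemma}

\begin{proof}
Let $|B|\leq M$ and $\mathcal E(R)=\inf_{c}|\Cy_R|^{-1}\int_{\Cy_R}|B-c|^2$. We claim that there are $\eta_M>0$ and $\theta=\theta_M\in(0,\frac14)$ such that
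\begin{equation}\label{decay}
\mathcal E(R)\leq\eta_M\quad\Longrightarrow\quad\mathcal E(\theta R)\leq\tfrac12\mathcal E(R).
\end{equation}
First consider the constant coefficient system
\begin{equation}\label{linear}
W_t+\nabla\times((\nabla\times W)\times c)=\Delta W,\qquad|c|\leq M.
\end{equation}
The proof of \eqref{cacc} applies to $W$ and to all its derivatives. Hence $|\nabla W|+|W_t|\leq C_M\|W\|_{L^2(\Cy_{1/2})}$ on $\Cy_{1/4}$. We fix $\theta$ so that the excess of $W$ on $\Cy_\theta$ is at most $\frac14$ whenever $\int_{\Cy_{1/2}}|W|^2\leq|\Cy_1|$.

Suppose \eqref{decay} fails for every $\eta_M$. After rescaling there are solutions $B^k$ with $0<\mathcal E_k(1)\to0$ and $\mathcal E_k(\theta)>\frac12\mathcal E_k(1)$. Let $c_k$ be the mean of $B^k$ on $\Cy_1$, and $W^k=(B^k-c_k)/\sqrt{\mathcal E_k(1)}$. Then $W^k$ solves \eqref{linear} with $B^k$ in place of $c$, and along a subsequence $B^k\to c$ in $L^2(\Cy_1)$. By \eqref{cacc} and the Aubin-Lions lemma, a subsequence of $W^k$ converges in $L^2(\Cy_{1/2})$, with weakly convergent gradients. The limit solves \eqref{linear} and has excess at least $\frac12$ on $\Cy_\theta$. This contradiction proves \eqref{decay}.

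If $\mathcal E(R_k)\leq\eta_M$ for some $R_k\to\infty$, iteration of \eqref{decay} gives $\mathcal E(R)=0$ for every $R$. This applies when $B$ has a constant blow-down. With $M=1$, it also applies when $|B|\leq c_0:=\min\{1,\sqrt{\eta_1}\}$.
\end{proof}

The last lemma says that small high modes of $b$ are absorbed by the resistivity. It is a version for weak solutions of the mechanism in \cite{CS1,D}.

\begin{Lemma}\label{le-high}
There is an absolute constant $\eps_*>0$ with the following property. Let $(u,b)$ be a weak solution on $[t_1,T]$ with $b$ bounded and $u\in L^2(t_1,T;L^\infty)$. Suppose that, for some $Q\geq0$, we have $\|b_q(t)\|_\infty\leq\eps_*$ for all $q>Q$ and $t\in[t_1,T]$. Then $(u,b)$ is regular on $(t_1,T]$.
\end{Lemma}

\begin{proof}
Let $|b|\leq M$ and $\|b_q\|_\infty\leq\eps$ for $q>Q$. Put $X=\|u\|_w^2+\|b\|_w^2$. We test the equations with $w_q^2\Delta_q^2u$ and $w_q^2\Delta_q^2b$ and sum over $q$. All nonlinear terms other than the Hall term are divergences of products, so Lemma \ref{le-product} gives
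\begin{equation}\label{X}
\frac d{dt}X+\nu\|\nabla u\|_w^2+\|\nabla b\|_w^2\leq C_{s,\nu}\left(M^2+\|u\|_\infty^2\right)X+2\sum_{q\geq-1}w_q^2|I_q|,
\end{equation}
where $I_q=\int\Delta_q(J\times b)\cdot J_q\,dx$.

Fix $q$ and let $l=b_{\leq q-4}$, $r=b-l$ and $\tilde r=\sum_{|p-q|\leq3}b_p$. By the frequency supports, and since $J_q$ is divergence free,
\begin{equation}\notag
\begin{split}
I_q=&\int\Delta_q((\nabla\times\tilde r)\times l)\cdot J_q\,dx+\int\Delta_q((\nabla\times l)\times\tilde r)\cdot J_q\,dx\\
&+\int\Delta_q\nabla\cdot(r\otimes r)\cdot J_q\,dx.
\end{split}
\end{equation}
In the first integral we subtract $(J_q\times l)\cdot J_q=0$ and use the commutator estimate $\|[\Delta_q,l]f\|_2\lesssim\lambda_q^{-1}\|\nabla l\|_\infty\|f\|_2$ from \cite[Lemma 2.97]{BCD}. The first two integrals are then bounded by $C\|\nabla l\|_\infty\|\tilde r\|_2\|J_q\|_2$. In the third, only the products $b_p\otimes b_{p'}$ with $p,p'\geq q-3$ and $|p-p'|\leq6$ contribute. Choose $Q'>Q+3$ with $M\lambda_Q\leq\eps\lambda_{Q'}$. For $q\geq Q'$ we have $\|\nabla l\|_\infty\lesssim\eps\lambda_q$, and hence
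\[
|I_q|\lesssim\eps\lambda_q\|b_q\|_2\sum_{p\geq q-3}\lambda_{q-p}\,\lambda_p\|b_p\|_2.
\]
For $q<Q'$ we use $|I_q|\lesssim\lambda_q^2M\|b\|_2^2$. Since $w_q\leq8^sw_p$ for $p\geq q-3$, Young's inequality gives
\[
\sum_{q\geq-1}w_q^2|I_q|\leq C_18^s\eps\|\nabla b\|_w^2+C_{s,Q'}M\|b\|_2^2
\]
with an absolute constant $C_1$.

Suppose $4C_18^s\eps\leq1$. We apply Gr\"onwall's inequality to \eqref{X} and let $N\to\infty$. It follows that if $(u,b)(t_2)\in H^s$, then $(u,b)\in L^\infty(t_2,T;H^s)\cap L^2(t_2,T;H^{s+1})$. Take $\eps_*=(256\,C_1)^{-1}$. The cases $s=1$ and $s=2$ give $b\in L^\infty(t_2,T;H^2)$ for every $t_2>t_1$. Then $\|b_q\|_\infty\lesssim\lambda_q^{-1/2}$ on $[t_2,T]$, so $\eps$ can be made arbitrarily small by increasing $Q$. Induction on $s$ bounds all Sobolev norms, and continuity in time follows from the equations.
\end{proof}

\section{Regularity criteria}\label{sec:reg}

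\subsection{A Liouville theorem}
In this subsection $J$, $\rho$ and $\Jp$ are formed from the field $B$, and $h=J\cdot B$.

\begin{Theorem}\label{thm-liouville}
An ancient solution $B$ is constant if one of the following holds.
\begin{itemize}
\item[(i)] $|B|$ is independent of $x$.
\item[(ii)] $\nabla\cdot\Jp\geq0$ on $\{\rho>c_0\}$, in the sense that
\begin{equation}\label{weakdiv}
\iint\Jp\cdot\nabla\left(\phi\,\Theta(\rho)\right)dx\,dt\leq0
\end{equation}
for all nonnegative $\phi\in C_c^\infty(\R^3\times(-\infty,0))$ and all nonnegative $\Theta\in C^1$ which vanish on $[0,c_0]$.
\item[(iii)] $J\cdot B$ is independent of $x$.
\end{itemize}
\end{Theorem}

All three cases will be reduced to the following one.

\begin{Lemma}\label{le-riccati}
An ancient solution with $|B|\equiv\rho_0$ is constant.
\end{Lemma}

\begin{proof}
We may assume $\rho_0>0$. By \eqref{energy}, for a.e. $t$,
\begin{equation}\label{riccati}
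\nabla\cdot(hB)=-|\nabla B|^2\qquad\mbox{on }\R^3.
\end{equation}
Also $h^2\leq2\rho_0^2|\nabla B|^2$. Formally, then, $\dot h\leq-h^2/(2\rho_0^2)$ along each field line, and the only global solution of this inequality is zero. Since $B$ is only in $H^1_{loc}$, we argue by renormalization.

By Lemma \ref{le-DL}, $B\cdot\nabla h^\epsilon\to-|\nabla B|^2$ in $L^1_{loc}$. For $K>0$ let $\psi(z)=\operatorname{sgn}(z)e^{-K/|z|}$. This function is smooth, $\psi$ and $\psi'$ are bounded, and $z^2\psi'(z)=K|\psi(z)|$. Multiplying by $\psi'(h^\epsilon)$ and letting $\epsilon\to0$, we obtain
\[
\nabla\cdot(\psi(h)B)=-\psi'(h)|\nabla B|^2\leq-\frac K{2\rho_0^2}|\psi(h)|.
\]
Since $\psi(h)$ and $B$ are bounded, the inequality can be tested with $e^{-|x|}$. This gives
\[
\frac K{2\rho_0^2}\int|\psi(h)|e^{-|x|}\,dx\leq\rho_0\int|\psi(h)|e^{-|x|}\,dx.
\]
Taking $K>2\rho_0^3$ we find $h=0$. Then $\nabla B=0$ by \eqref{riccati}, and $B_t=0$ by \eqref{EMHD}.
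\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-liouville}]
Let $B^\infty$ be a blow-down of $B$ along $R_k\to\infty$. By Lemma \ref{le-excess}, it is enough to show that $B^\infty$ is constant or that $|B|\leq c_0$.

(i) Identity \eqref{energy} gives $(\rho^2/2)_t\leq-\nabla\cdot(hB)$. Test this with $R^{-3}\phi(x/R)\zeta(t)$, where $\phi,\zeta\geq0$ are test functions. By \eqref{cacc}, $h$ is bounded in $L^2$ uniformly over unit cylinders, so the right side is $O(1/R)$. Hence $\rho(t)$ is nonincreasing. It is bounded, so it has a limit $\rho_0$ as $t\to-\infty$. Then $|B^\infty|\equiv\rho_0$, and Lemma \ref{le-riccati} applies.

(ii) We look for a convex function of $B$ which is a subsolution, as in the theory of diagonal systems \cite{HW}. Define $F$ by
\[
F(0)=0,\qquad F'(\rho)=\rho\,e^{2\rho^2}(\rho-c_0)_+^2.
\]
Then $F''\geq(\rho^{-1}+4\rho)F'$, and so by \eqref{polar}
\[
D_F\geq\frac{F'}\rho|\nabla B|^2+4\rho F'|\nabla\rho|^2\geq4|\nabla B|\,|\nabla F|.
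\]
When \eqref{F} is tested with $\phi\geq0$, the terms containing $\Jp$ contribute
\[
\iint\left[\rho F'\Jp\cdot\nabla\phi+\phi\,(\rho F''-F')\,\Jp\cdot\nabla\rho\right]=\iint\Jp\cdot\nabla(\phi\rho F')-2\iint\phi\,\Jp\cdot\nabla F
\]
to the right side. We use \eqref{weakdiv} with $\Theta=\rho F'$, and $|J-\Jp|\leq\sqrt2|\nabla B|$. This yields
\[
F_t-\Delta F\leq2(J-\Jp)\cdot\nabla F-D_F\leq0.
\]

Let $\bar F=\esssup F(\rho)$. Then $V=\bar F-F(\rho)$ is a bounded nonnegative supersolution of the heat equation with essential infimum $0$. Given $\eta>0$, choose a space-time mollification $\tilde V$ of $V$ and a point with $\tilde V(x_0,t_0)<\eta$. By the comparison principle,
\[
\left(e^{(t_0-t)\Delta}\tilde V(t)\right)(x_0)\leq\eta\qquad\mbox{for all }t<t_0.
\]
The functions $\tilde V(R_kx,R_k^2t)$ converge in $L^1_{loc}$ to $V^\infty=\bar F-F(|B^\infty|)\geq0$. Rescaling the last inequality, we get $(e^{-t\Delta}V^\infty(t))(0)\leq\eta$ for a.e. $t<0$. Since $\eta$ is arbitrary, $V^\infty=0$. If $\bar F=0$, then $|B|\leq c_0$. If $\bar F>0$, then $|B^\infty|$ is constant, and Lemma \ref{le-riccati} applies.

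(iii) By \eqref{cacc}, $\int_{\Cy_R}h^2\leq CR^3$ for all $R$. As $h=h(t)$, this means $h\in L^2(-\infty,0)$. Hence $R_kh(R_k^2t)\to0$ in $L^2(-\infty,-\delta)$ for every $\delta>0$, and so $(\nabla\times B^\infty)\cdot B^\infty=0$. Thus $B^\infty$ satisfies (ii) and is constant.
\end{proof}

\subsection{Proof of Theorems \ref{thm-strength} and \ref{thm-modes}}
We first show that a singularity of a bounded solution produces a nonconstant ancient solution.

\begin{Lemma}\label{le-blowup}
Let $(u^k,b^k)$ be weak solutions on $[0,T_k]$, with any viscosities $\nu_k>0$. Assume that $u^k$ is of Serrin class, that $|b^k|\leq M$, and that $(u^k,b^k)$ is not regular on $(0,T_k]$. Let $N_k$ be given integers. Then there are $q_k\geq N_k$ and points $(x_k,t_k)$ such that a subsequence of
\[
B^k(x,t)=b^k\left(x_k+\lambda_{q_k}^{-1}x,\ t_k+\lambda_{q_k}^{-2}t\right)
\]
converges, as in Lemma \ref{le-compact}, to a nonconstant ancient solution.
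\end{Lemma}

\begin{proof}
By Lemma \ref{le-velocity}, $u^k\in L^4(\delta,T_k;L^\infty)$ for all $\delta>0$. By Lemma \ref{le-high} there is $\delta_k>0$ such that $\sup_{[\delta_k,T_k]}\|\Delta_qb^k\|_\infty>\eps_*$ for infinitely many $q$. Among these choose $q_k\geq N_k$ so large that
\[
k\lambda_{q_k}^{-2}\leq\frac{\delta_k}2,\qquad\sup_{\delta_k\leq t\leq T_k}\int_{t-k\lambda_{q_k}^{-2}}^t\|u^k\|_\infty^2\,dt'\leq\frac1k.
\]
Pick $t_k\in[\delta_k,T_k]$ and $x_k$ with $|\Delta_{q_k}b^k(x_k,t_k)|>\eps_*$. The field $B^k$ solves \eqref{induction} with velocity $U^k=\lambda_{q_k}^{-1}u^k$, evaluated at the same rescaled point, and $\int_{-k}^0\|U^k\|_\infty^2dt\leq1/k$. Lemma \ref{le-compact} gives a limit $B$. By (2) in that lemma, $|\dot\Delta_0B(0,0)|\geq\eps_*$, so $B$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-modes}]
Suppose the theorem fails for some $M$. Then there are solutions as in Lemma \ref{le-blowup} and integers $Q_k$ such that, after passing to a subsequence, one of the two bounds
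\[
\langle|b^k|\rangle_q\leq\frac1k,\qquad\lambda_q^{-1}\langle(\nabla\times b^k)\cdot b^k\rangle_q\leq\frac1k
\]
holds for all $k$ and all $q\geq Q_k$. Apply Lemma \ref{le-blowup} with $N_k=Q_k+k$. Let $g^k=|B^k|$ in the first case and $g^k=(\nabla\times B^k)\cdot B^k$ in the second. Let $g$ be the same expression formed from the limit $B$.

Fix $p\in\mathbb Z$ and $L>0$. We cover $(-L,0)$ by intervals of length $\lambda_p^{-2}$ and use the bound with $q=q_k+p$. For large $k$ this gives
\[
\int_{-L}^0\|\dot\Delta_pg^k\|_\infty\,dt\leq\frac{C_{p,L}}k.
\]
Let $\zeta\in C_c^\infty(-\infty,0)$. The functions $\int\zeta g^kdt$ converge in $L^2_{loc}$ to $\int\zeta g\,dt$. By \eqref{cacc} they are bounded in $L^2$, uniformly over unit balls. Hence $\dot\Delta_p\int\zeta g\,dt=0$ for every $p$, so $\int\zeta g\,dt$ is a polynomial, and the uniform bound makes it a constant. Thus $g$ is independent of $x$. By Theorem \ref{thm-liouville}, $B$ is constant, which is a contradiction.
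\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-strength}]
Uniform continuity of $|b|$ and the bound $b\in L^\infty(0,T;L^2)$ imply that $b$ is bounded. The kernel of $\Delta_q$ has mean zero for $q\geq0$, so $\sup_t\|\Delta_q|b(t)|\|_\infty\to0$. Theorem \ref{thm-modes} applies.
\end{proof}

\subsection{Proof of Theorems \ref{thm-parallel} and \ref{thm-direction}}
Here $b$ is not assumed to be bounded, and the main task is to prove that it is. By \eqref{polar}, the source term in \eqref{F} contains the product of the twist and the splay of the field lines:
\begin{equation}\label{twist}
\Jp\cdot\nabla\rho=-\rho^2\,(n\cdot\nabla\times n)(\nabla\cdot n).
\end{equation}

\begin{Lemma}\label{le-convex}
Let $(u,b)$ be a weak solution. Let $F\in C^2$ vanish on $[0,1]$, with $F''$ nondecreasing and $F(\rho)\in L^1_{loc}(0,T;L^1)$. Then
\begin{equation}\label{convex}
\frac d{dt}\int F\,dx+\frac12\int D_F\,dx\leq C\int\left(|u|^2+g^2\right)\rho^2F''\,dx+\omega(t)\int\rho F'\,dx
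\end{equation}
in the sense of distributions on $(0,T)$, where $C$ is absolute and
\[
g=\one_{\{\rho>1\}}\min\left\{|\Jp|,\ \rho^{1/2}|\nabla n|\right\},\qquad\omega=0.
\]
If the solution is regular on $(0,T)$, then \eqref{convex} also holds with
\[
g=0,\qquad\omega(t)=\sup_{\Omega(t)}\,(-\nabla\cdot\Jp)_+.
\]
\end{Lemma}

\begin{proof}
Note that $0\leq F'\leq\rho F''$. Let $F_K$ vanish on $[0,1]$ and satisfy $F_K''=\chi(\rho/K)F''$. Then $F_K$ is admissible in Lemma \ref{le-strength}. The eigenvalues $F_K''$ and $F_K'/\rho$ of the corresponding matrix $\Phi_{ik}$ lie in $[0,F'']$.

Integrate \eqref{F} for $F_K$ in space. The divergence terms disappear, including $J\cdot\nabla F_K=\nabla\cdot(F_KJ)$, because $F_K$ and all the fluxes are integrable. By the Cauchy-Schwarz inequality for the form $\Phi_{ik}$,
\[
|\Phi_{ik}(b)\,u_i\,b\cdot\nabla b_k|\leq\tfrac14D_{F_K}+|u|^2\rho^2F''.
\]
The remaining term $S=(\rho F_K''-F_K')\,\Jp\cdot\nabla\rho$ has two bounds. By \eqref{polar},
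\[
|S|\leq\rho F_K''|\Jp||\nabla\rho|+\rho F_K'|\Jp||\nabla\cdot n|\leq\tfrac14D_{F_K}+C|\Jp|^2\rho^2F''.
\]
By \eqref{twist}, $|S|\leq C\rho|\nabla n|^2\rho^2F''$. We use the better bound at each point and let $K\to\infty$. Dominated convergence and Fatou's lemma give the first claim.

For a regular solution no truncation is needed, and
\[
\int(\rho F''-F')\,\Jp\cdot\nabla\rho\,dx=-\int(\rho F'-2F)\,\nabla\cdot\Jp\,dx.
\]
Since $0\leq\rho F'-2F\leq\rho F'$ and $c_0\leq1$, the second claim follows.
\end{proof}

\begin{Lemma}\label{le-bounded}
Let $(g,\omega)$ be either of the pairs in Lemma \ref{le-convex}. Assume that $u$ and $g$ are of Serrin class and that $\omega\in L^1(0,T)$. Let $\beta,\gamma$ be the exponents of $g$. Then the following hold for every $\delta>0$.
\begin{itemize}
\item[(1)] $b\in L^\infty(\delta,T;L^m)$ for all $2\leq m<\infty$, and $u\in L^4(\delta,T;L^\infty)$.
\item[(2)] If $\int_0^T\|g\|_\beta^\gamma\log^\kappa(e+\|g\|_\beta)\,dt<\infty$ for some $\kappa>\gamma-1$, then $b$ is bounded on $\R^3\times[\delta,T]$.
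\end{itemize}
\end{Lemma}

\begin{proof}
Let $\sigma=(\rho-1)_+$ and
\[
f(t)=\int_{\{\rho>1\}}\left(|u|^2+g^2+\omega\right)dx.
\]
Since $\one_{\{\rho>1\}}\leq\rho^2$, inequality \eqref{form} shows that $f\in L^1(0,T)$.

(1) For $m>2$ and $N\geq1$, take $F''=\min\{\sigma,N\}^{m-2}$ and put $H=\sigma\sqrt{F''}$. Then $H\in L^\infty L^2\cap L^2H^1$, and
\[
\frac{H^2}{m(m-1)}\leq F\leq H^2,\qquad|\nabla H|^2\leq\frac{m^2}4D_F,\qquad\rho F'\leq\rho^2F''\leq4H^2+2\cdot\one_{\{\rho>1\}}.
\]
Hence \eqref{convex} and \eqref{form} give
\[
\frac d{dt}\int F\,dx+\frac14\int D_F\,dx\leq a(t)\int F\,dx+Cf(t),
\]
where $a\in L^1(0,T)$ does not depend on $N$. Suppose $b(t)\in L^m$ for a.e. $t$. We apply Gr\"onwall's inequality from a suitable time in $(0,\delta)$ and let $N\to\infty$. This gives
\[
\sigma^{m/2}\in L^\infty(\delta,T;L^2)\cap L^2(\delta,T;H^1)\qquad\mbox{for all }\delta>0.
\]
In particular $b(t)\in L^{3m}$ for a.e. $t$. Starting from $m=6$, we reach every finite exponent.

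Moreover $D_F\geq\rho^{-1}F'|\nabla b|^2$. For $m=6$ and $N\to\infty$, this controls $\rho^2|\nabla b|^2$ on $\{\rho\geq2\}$. Thus $b\cdot\nabla b\in L^2(\delta,T;L^2)$, and Lemma \ref{le-velocity} gives the claim for $u$.

(2) We use the Moser-Alikakos iteration \cite{A} on rapidly shrinking time intervals. Assume $\delta\leq1$. By (1) we may take $F=\sigma^m/(m(m-1))$ in \eqref{convex}, for any $m\geq4$. Let $H=\sigma^{m/2}$. We use $\rho\sigma^{m-1}\leq2H^2+\one_{\{\rho>1\}}$, and \eqref{form} with a multiple of $mg$ in place of $g$. This gives
\[
\frac d{dt}\|H\|_2^2+\frac12\|\nabla H\|_2^2\leq(a_m+2m\omega)\|H\|_2^2+Cm^2f
\]
on $(\delta,T)$, where
\[
a_m=C\left(m^2\|u\|_\infty^2+m^\gamma\|g\|_\beta^\gamma\right)
\]
and $C$ does not depend on $m$. Nash's inequality gives $L\|H\|_2^2\leq\frac12\|\nabla H\|_2^2+CL^{5/2}\|H\|_1^2$ for every $L>0$. Hence the functions
\[
y_m(t)=\exp\left(-2m\int_0^t\omega\,dt'\right)\int\sigma^m\,dx
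\]
satisfy
\begin{equation}\label{ym}
y_m'+Ly_m\leq a_my_m+CL^{5/2}y_{m/2}^2+Cm^2f,
\end{equation}
where $L$ may depend on $t$.

Fix $t_0\in[2\delta,T]$. Let $\theta=(\gamma-1)/\kappa\in(0,1)$ and
\[
m_j=2^j,\qquad\ell_j=\delta\exp(-2^{\theta j}),\qquad Y_j=\esssup_{(t_0-\ell_j/2,\,t_0)}(1+y_{m_j})^{1/m_j}.
\]
Choose $j_0\geq1$ so that $\ell_j\leq\ell_{j-1}/2$ for $j>j_0$. By (1), $Y_{j_0}$ is bounded independently of $t_0$. For $j>j_0$, take $m=m_j$ and $L=3/(t-t_0+\ell_j)$ in \eqref{ym}, multiply by $(t-t_0+\ell_j)^3$, and integrate from $t_0-\ell_j$. We obtain
\[
Y_j^{m_j}\leq Cm_j^2\,\ell_j^{-3/2}\exp\left(\int_{t_0-\ell_j}^{t_0}a_{m_j}\,dt\right)Y_{j-1}^{m_j}.
\]
Therefore
\[
\log\frac{Y_j}{Y_{j-1}}\leq C2^{-j}\left(j+2^{\theta j}\right)+C2^j\ell_j^{1/2}\|u\|_{L^4(\delta,T;L^\infty)}^2+C2^{j(\gamma-1)}\int_{t_0-\ell_j}^{t_0}\|g\|_\beta^\gamma\,dt.
\]
The first two terms are summable in $j$. If $t_0-t<\ell_j$, then $2^{\theta j}<\log\frac1{t_0-t}$. So the sum of the last terms is at most
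\[
C\int_{t_0-\delta}^{t_0}\|g\|_\beta^\gamma\,\log^\kappa\frac1{t_0-t}\,dt.
\]
We split this integral according to whether $\|g\|_\beta^\gamma\leq(t_0-t)^{-1/2}$ or not. It is then bounded by $C+C\int_0^T\|g\|_\beta^\gamma\log^\kappa(e+\|g\|_\beta)\,dt$.

Thus $Y_j\leq C$, uniformly in $j$ and $t_0$. Since $b$ is weakly continuous and $\int\sigma^m dx$ is a convex lower semicontinuous functional of $b$, we get $\|\sigma(t_0)\|_{m_j}\leq C$. Letting $j\to\infty$ bounds $b$ on $[2\delta,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-parallel}]
We apply Lemma \ref{le-bounded} with the first pair $(g,\omega)$ of Lemma \ref{le-convex} in case (a), and with the second pair in case (b). It shows that $b$ is bounded on $[\delta,T]$ for every $\delta>0$.

Suppose the solution is not regular on $(\delta,T]$. Apply Lemma \ref{le-blowup}, with $N_k=k$, to the constant sequence given by its restriction to $[\delta,T]$. We obtain rescalings $B^k$ which converge to a nonconstant ancient solution $B$. Let $\Jp^k$ be the parallel current of $B^k$. Take $\phi$ and $\Theta$ as in \eqref{weakdiv}, with $\phi$ supported in $\Cy_R$, and put
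\[
A_k=\iint\Jp^k\cdot\nabla\left(\phi\,\Theta(|B^k|)\right)dx\,dt.
\]
The integrand is a quadratic polynomial in $\nabla B^k$, whose coefficients are bounded and depend continuously on $B^k$. By (1) and (3) in Lemma \ref{le-compact}, $A_k$ converges to the corresponding integral for $B$.

Let $\mathcal I_k=(t_k-R^2\lambda_{q_k}^{-2},t_k)$. The Serrin norms are invariant under the rescaling. So in case (a), H\"older's inequality and \eqref{cacc} give
\[
|A_k|\leq C\left\|\one_{\{|B^k|>c_0\}}\Jp^k\right\|_{L^2(\Cy_R)}\leq C\left(\int_{\mathcal I_k}\|\Jp\|_{L^\beta(\Omega(t))}^\gamma\,dt\right)^{1/\gamma}\to0.
\]
In case (b) we integrate by parts and get
\[
A_k=-\iint\phi\,\Theta(|B^k|)\,\nabla\cdot\Jp^k\,dx\,dt\leq C\int_{\mathcal I_k}\omega\,dt\to0.
\]
In both cases $B$ satisfies \eqref{weakdiv}. By Theorem \ref{thm-liouville} it is constant, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-direction}]
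The hypothesis forces $\gamma\geq8$ and $\beta\geq12$. Since $b\in L^2(0,T;L^6)$, we have $\rho^{1/2}\in L^4(0,T;L^{12})$, and $\frac24+\frac3{12}=\frac34$. By H\"older's inequality, $\one_{\{\rho>1\}}\rho^{1/2}|\nabla n|$ is of Serrin class. Lemma \ref{le-bounded}(1) gives $\rho\in L^\infty(\delta,T;L^m)$ for $2\leq m<\infty$. By \eqref{polar}, $|\Jp|\leq\sqrt2\rho|\nabla n|$, and so
\[
\one_{\Omega(t)}\Jp\in L^8(\delta,T;L^6).
\]
This implies \eqref{log} on $(\delta,T)$ for the Serrin space $L^4L^6$. Theorem \ref{thm-parallel} gives regularity on $(\delta,T]$, for every $\delta>0$.
\end{proof}

\subsection{Comparison}\label{sec:comp}
We show that for bounded fields the magnetic conditions of \cite{CL,D} need only be imposed on one scalar. Let $|b|\leq M$. In analogy with \cite{CS2,D}, define the dissipation wavenumber of the field strength by
\[
\Lambda(t)=\inf\left\{\lambda_q\geq1:\ \|\Delta_p|b(t)|\|_\infty<\eps(M)\ \mbox{ for all }p>q\right\}.
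\]

\begin{Lemma}\label{le-compare}
Let $(u,b)$ be a weak solution with $|b|\leq M$, and let $1\leq\gamma<\infty$. Each of the following conditions implies \eqref{modes}:
\[
\Lambda\in L^2(0,T);\qquad|b|\in L^\gamma\big(0,T;B^{2/\gamma}_{\infty,\infty}\big);\qquad J\cdot b\in L^\gamma\big(0,T;B^{2/\gamma-1}_{\infty,\infty}\big).
\]
\end{Lemma}

\begin{proof}
By the definition of $\Lambda$,
\[
\langle|b|\rangle_q\leq\eps(M)+CM\lambda_q^2\,\big|\{t:\Lambda(t)\geq\lambda_q\}\big|.
\]
The last term tends to zero if $\Lambda\in L^2$. For the other two conditions, H\"older's inequality gives
\[
\langle g\rangle_q\leq\sup_t\left(\int_{t-\tau_q}^t\left(\lambda_q^{2/\gamma}\|\Delta_qg\|_\infty\right)^\gamma dt'\right)^{1/\gamma}.
\]
We apply this to $g=|b|$ and to $g=J\cdot b$, and use the absolute continuity of the integral.
\end{proof}

The criterion of \cite{D} requires, in particular, that the dissipation wavenumber of the vector $b$ be square integrable. The first condition above asks this only of $|b|$. Since $L^\beta\subset B^{-3/\beta}_{\infty,\infty}$, the other two conditions hold when $\nabla|b|$ or $J\cdot b$ is of Serrin class, whereas \cite{CL} assumes this for all nine entries of $\nabla b$.

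Theorem \ref{thm-parallel} needs no bound on $b$. Condition \eqref{bkm} has the same scaling as the condition on $\nabla J$ in \eqref{DO}, but it involves one sign of one scalar. Condition \eqref{log} misses the scale invariant class by a logarithm. The logarithm is used only to bound $b$ in Lemma \ref{le-bounded}, and we do not know whether it can be removed.

\end{document}
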